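\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{asm}{Assumption}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the asymptotic efficiency of model averaging in regression models with time series errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng, Ing and Yu (2015) average feasible generalized least squares (FGLS)
estimators from nested regression models with time series errors, choosing the
weights by a Mallows-type criterion. Their main theorem says that the resulting
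loss is asymptotically the smallest that GLS averaging can attain over a
continuous weight set. We give a short, self-contained proof. One variance bound
controls the individual models, and the passage to weight vectors is
deterministic. The proof needs only four moments of the innovations, whereas the
original requires more than $4N$ to combine $N$ models, and it asks less of the
estimated covariance matrix. The same variance bound also gives a short
derivation of a slightly better rate for their banded Cholesky estimator.

\medskip
\noindent{\it JEL classification}: C22; C52

\medskip
\noindent\textbf{KEY WORDS:} Asymptotic efficiency; Feasible generalized least
squares; Mallows model averaging; Maximal inequality; Nested models; Time series
errors.
\end{abstract}

\section{Introduction}

This article revisits the choice of weights for averaging nested regression
estimators when the errors are serially dependent and their covariance matrix
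$\Sigma_n$ is unknown. Cheng, Ing and Yu (2015), hereafter CIY, proposed the
feasible autocovariance-corrected Mallows model averaging (FAMMA) criterion for
this purpose. Their main result, Theorem 2, shows that FAMMA is asymptotically
efficient over a continuous weight set, provided that $\Sigma_n^{-1}$ is
estimated accurately enough. Their Theorem 1 is the case of known $\Sigma_n$. We
prove both by one elementary argument, under weaker assumptions.

For independent errors, the theory goes back to model selection. Shibata (1981)
established the efficiency of Mallows' $C_p$ under normality, and Li (1987) did
so under moment conditions. Hansen (2007) extended Li's argument to averages of
nested models with weights on a finite grid. Wan, Zhang and Zou (2010) and Zhang
(2021) allowed all convex weights, at the price of restricting the candidate
models. Liu, Okui and Yoshimura (2016) treated GLS and FGLS averaging under
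heteroskedasticity. More recently, Peng, Li and Yang (2025) covered all convex
combinations of nested models under sub-Gaussian errors, Peng (2025) obtained
oracle inequalities under four moments, and Peng (2026) found the minimax rate
for convex aggregation of affine estimators. These results assume independent
errors, and their remainder terms or growth conditions involve the number of
models or the sample size. They do not contain the theorem of CIY, and we are not
aware of another proof of it.

The proof in CIY rests on seven uniform approximations, of which three are
carried out and four are described as similar. It sums tail probabilities over
all sets of at most $N$ models, which is why it needs more than $4N$ moments. It
handles the estimated covariance matrix by expanding inverse Gram matrices. Our
proof differs in three respects. First, we measure every error against
$\sum_m w_mD_m$, the weighted mean of the single-model risks $D_m$. Bounds for
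single models then pass to all weight vectors by the triangle inequality, and no
sets of models are enumerated. Second, the normal equations bound the distance
between an FGLS fit and its GLS counterpart in one line. Third, the only maximal
inequality required follows from a variance calculation, so no moment inequality
has to be imported.

Several ingredients are borrowed. Comparing the criterion with the loss uniformly
is the scheme of Li (1987). Wan, Zhang and Zou (2010) already used linearity in
the weights to reduce to single models. The use of a lower bound on the nonzero
weights is due to CIY, and our identity \eqref{gram} is a pathwise version of the
risk formulas of Hansen (2007, Lemma 2) and CIY (Lemma 1). Lemma~\ref{var} is the
easiest case of the moment bounds of Whittle (1960) and Findley and Wei (1993).
The passage through perfect squares in Lemma~\ref{max} comes from Rajchman's
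proof of the strong law of large numbers; see Chung (2001, Section 5.1).

Section 2 states the main theorem and compares it with those of CIY. Section 3
gives a rate for their estimator of $\Sigma_n^{-1}$, and Section 4 combines the
two results. The proof of the main theorem does not use these two sections.
Section 5 concludes, and the Appendix contains the proofs.

\section{The AMMA and FAMMA criteria}

Let
\[
y_t=\mu_t+e_t,\qquad \mu_t=\sum_{j\ge1}\theta_jx_{tj},\qquad t=1,\dots,n,
\]
where $\sum_j|\theta_j|<\infty$, $\sup_{t,j}\E x_{tj}^2<\infty$, and $\{e_t\}$
is independent of the regressors. Write $Y=\mu+e$ in vector form and
$\Sigma_n=\E(ee')$. We use $\E_x$ for expectation given the regressors,
$\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius
norm, and $C$ for constants that do not depend on $n$.

\begin{asm}\label{a1}
We have $e_t=\sum_{j\ge0}\beta_j\alpha_{t-j}$, where $\beta_0=1$ and
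$\{\alpha_t\}$ is adapted to a filtration $\{\mathcal F_t\}$ and satisfies
\[
\text{(M1) } \E(\alpha_t|\mathcal F_{t-1})=0,\qquad
\text{(M2) } \E(\alpha_t^2|\mathcal F_{t-1})=\sigma_\alpha^2,\qquad
\text{(M3) } \sup_t\E\alpha_t^4<\infty .
\]
\end{asm}

\begin{asm}\label{a2}
We have $\sum_j|\beta_j|<\infty$, and the spectral density of $\{e_t\}$ has no
zeros.
\end{asm}

The spectral density is then continuous, periodic and positive. Hence, for some
$\lambda>0$ and all $n$,
\begin{equation}\label{eig}
\lambda I\le\Sigma_n\le\lambda^{-1}I .
\end{equation}

Model $m$ has the design matrix $X_m$ formed by the first $k_m$ regressors. Here
$1\le k_1<\dots<k_M<n$, the number $M$ may depend on $n$, and $X_M$ has full rank
a.s. Given an estimator $\hat\Sigma_n^{-1}$ of $\Sigma_n^{-1}$, the GLS and FGLS
fits are
\[
\tilde\mu_m=X_m(X_m'\Sigma_n^{-1}X_m)^{-1}X_m'\Sigma_n^{-1}Y,\qquad
\hat\mu_m=X_m(X_m'\hat\Sigma_n^{-1}X_m)^{-1}X_m'\hat\Sigma_n^{-1}Y .
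\]
For $w$ in the simplex $\mathcal G_n=\{w\in[0,1]^M:\sum_mw_m=1\}$, put
$\tilde\mu(w)=\sum_mw_m\tilde\mu_m$ and $\hat\mu(w)=\sum_mw_m\hat\mu_m$. Their
generalized squared error losses are
\[
L_n^*(w)=\|\Sigma_n^{-1/2}(\tilde\mu(w)-\mu)\|^2,\qquad
L_n^F(w)=\|\Sigma_n^{-1/2}(\hat\mu(w)-\mu)\|^2 .
\]
The FAMMA criterion is
\[
\hat C_n^*(w)=(Y-\hat\mu(w))'\hat\Sigma_n^{-1}(Y-\hat\mu(w))+2\sum_mw_mk_m .
\]
When $\hat\Sigma_n^{-1}=\Sigma_n^{-1}$, it is called the AMMA criterion. Fix
$0<\delta\le1$ and let
\[
\mathcal G_n(\delta)=\{w\in\mathcal G_n:\ w_m=0\text{ or }w_m\ge\delta
\text{ for each }m\}.
\]
The weight set $\mathcal H_N$ of CIY is the closed subset of
$\mathcal G_n(\delta)$ whose members have at most $N$ nonzero coordinates.

Put $f=\Sigma_n^{-1/2}\mu$ and $\eps=\Sigma_n^{-1/2}e$, and let $P_m$ be the
orthogonal projection onto the column space of $\Sigma_n^{-1/2}X_m$. The
conditional risk of $\tilde\mu_m$ and its minimum are
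\[
D_m=\|(I-P_m)f\|^2+k_m,\qquad k_n^*=\min_mD_m\ge1 .
\]
The fluctuations of model $m$ are described by
\[
A_m=\eps'(I-P_m)f,\qquad B_m=\|P_m\eps\|^2-k_m .
\]
The following lemma does not involve the weights. It is the only maximal
inequality that we need.

\begin{lem}\label{max}
Let $\eta=\max_m(|A_m|+|B_m|)/D_m$. Under Assumptions \ref{a1} and \ref{a2},
$\E_x\eta^2\le C(k_n^*)^{-1/2}$ a.s.
\end{lem}

We can now state the main theorem.

\begin{thm}\label{main}
Let Assumptions \ref{a1} and \ref{a2} hold. Suppose that
\begin{equation}\label{rate}
n^{1/2}\|\hat\Sigma_n^{-1}-\Sigma_n^{-1}\|=O_p(b_n)
\quad\text{for some } 0\le b_n=o(n^{1/2}),
\end{equation}
and that
\begin{equation}\label{info}
k_n^*\to_p\infty,\qquad b_n^2/k_n^*\to_p0 .
\end{equation}
Let $\mathcal H$ be any nonempty closed subset of $\mathcal G_n(\delta)$, and let
$\hat w$ minimize $\hat C_n^*$ over $\mathcal H$. Then
\begin{equation}\label{eff}
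\frac{L_n^F(\hat w)}{\inf_{w\in\mathcal H}L_n^*(w)}\to_p1 .
\end{equation}
\end{thm}

\begin{rem}
Theorem 2 of CIY is \eqref{eff} for $\mathcal H=\mathcal H_N$. In place of (M3),
it assumes $\sup_t\E(|\alpha_t|^S|\mathcal F_{t-1})\le C$ for some $S>4N$. In
place of the second part of \eqref{info}, it assumes
$b_n^2/(k_n^*)^{1-2\theta}\to0$ a.s.\ for some $2N/S<\theta<1/2$. Both conditions
imply ours. Their Theorem 1 follows on taking $\hat\Sigma_n^{-1}=\Sigma_n^{-1}$
and $b_n=0$. Taking $\delta=1/N$ covers the grid of Hansen (2007), and $\delta=1$
gives model selection.
\end{rem}

\begin{rem}
The condition $k_n^*\to\infty$ is (2.16) of CIY. It is not repeated in the
statement of their Theorem 2, but their Remark 9 treats it as part of the
hypothesis and their proof uses it. It is automatic if $\liminf b_n>0$, and it
cannot be omitted in general. For example, take $\mu=0$, i.i.d.\ standard normal
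errors, $\hat\Sigma_n^{-1}=I$, $b_n=1/n$, $N=1$, $M=2$ and $k_m=m$. The ratio in
\eqref{eff} is then distributed, for every $n$, as
$1+(Z_2^2/Z_1^2)I_{\{Z_2^2>2\}}$, with $Z_1,Z_2$ independent standard normal.
\end{rem}

\begin{rem}
Let $r_n=(k_n^*)^{-1/4}+b_n(k_n^*)^{-1/2}+b_nn^{-1/2}$. The proof shows that the
ratio in \eqref{eff} is $1+O_p(r_n/\delta)$. It applies unchanged when
$\delta=\delta_n\to0$, provided that $r_n/\delta_n\to_p0$.
\end{rem}

\section{An estimate of $\Sigma_n^{-1}$ from the Cholesky decomposition}

To apply Theorem~\ref{main}, one needs an estimator satisfying \eqref{rate}. We
recall the one in CIY, which follows the banded Cholesky approach of Wu and
Pourahmadi (2003); see also Ing, Chiou and Guo (2016). As in (3.1) and (A.21) of
CIY, suppose that the errors have an autoregressive representation.

\begin{asm}\label{a3}
There is a sequence $a=(a_0,a_1,\dots)$ with $a_0=1$ and $\sum_jj|a_j|<\infty$
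such that $\sum_ja_je_{t-j}$ is uncorrelated with $e_s$ for all $s<t$.
\end{asm}

For $k\ge0$, let $a(k)$ minimize $\E(\sum_jc_je_{t-j})^2$ over sequences $c$ with
$c_0=1$ and $c_j=0$ for $j>k$, and let $\sigma_k^2$ be the minimum. Let $T_n(q)$
be the $n\times n$ lower triangular matrix with entries $a_{i-j}((i-1)\wedge q)$,
$j\le i$. Let $\Lambda_n(q)$ be diagonal with entries $\sigma^2_{(i-1)\wedge q}$.
With $T_n=T_n(n-1)$ and $\Lambda_n=\Lambda_n(n-1)$, the modified Cholesky
decomposition reads $\Sigma_n^{-1}=T_n'\Lambda_n^{-1}T_n$.

Let $H$ be the orthogonal projection onto the span of the first $d$ regressors,
and put $\hat e=(I-H)Y$. For $1\le k\le q$, define $\hat a(k)$ and
$\hat\sigma_k^2$ in the same way as $a(k)$ and $\sigma_k^2$, but with the
objective $(n-q)^{-1}\sum_{t=q+1}^n(\sum_jc_j\hat e_{t-j})^2$. Put
$\hat a(0)=a(0)$ and $\hat\sigma_0^2=\|\hat e\|^2/n$. Substituting these in
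$T_n(q)$ and $\Lambda_n(q)$ gives $\hat T$, $\hat\Lambda$ and the estimator
$\hat\Sigma_n^{-1}(q)=\hat T'\hat\Lambda^{-1}\hat T$. Finally, put
\[
\rho_q=\Big(\sum_{j>q}|a_j|\sum_{j>q}j|a_j|\Big)^{1/2}.
\]

\begin{thm}\label{chol}
Let Assumptions \ref{a1}--\ref{a3} hold. Suppose that $d=d_n$ and $q=q_n\ge1$
satisfy
\begin{equation}\label{dq}
d_n=O(n^{1/2}),\qquad \sum_{j>d_n}|\theta_j|=O(n^{-1/4}),\qquad q_n=o(n^{1/2}).
\end{equation}
Then $\|\hat\Sigma_n^{-1}(q_n)-\Sigma_n^{-1}\|=O_p(q_nn^{-1/2}+\rho_{q_n})$.
\end{thm}

\begin{rem}
Theorem 3 of CIY has $q_n^{1+1/r}n^{-1/2}$ as its first term, under $2r\ge4$
moments of the innovations and the regressors. Their conditions (3.8)--(3.10)
imply \eqref{dq}.
\end{rem}

\section{Asymptotic efficiency of FAMMA with the Cholesky estimate}

Taking $b_n=q_n+n^{1/2}\rho_{q_n}$ in Theorem~\ref{main} gives the following.

\begin{cor}\label{cor}
Under the conditions of Theorem~\ref{chol}, suppose that $q_n\to\infty$ and
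$(q_n^2+n\rho_{q_n}^2)/k_n^*\to_p0$. Then \eqref{eff} holds with
$\hat\Sigma_n^{-1}=\hat\Sigma_n^{-1}(q_n)$.
\end{cor}

If $\rho_q=O(\exp(-\nu q))$ with $\nu>0$, one may take $q_n=\lceil c\log n\rceil$
with $c\ge1/(2\nu)$, and the condition becomes $(\log n)^2/k_n^*\to_p0$. If
$\rho_q=O(q^{-\nu})$, one may take $q_n\asymp n^{1/(2+2\nu)}$, and it becomes
$n^{1/(1+\nu)}/k_n^*\to_p0$. With the banding parameters chosen as in CIY,
Corollary~\ref{cor} contains their Corollaries 1 and 2.

\section{Concluding remarks}

The efficiency of FAMMA reduces to a maximal inequality for single models and a
deterministic perturbation bound. Neither depends on how many models are
combined, and so neither does the moment condition. The restriction on the
weights enters only through the inequality $w_m^2\ge\delta w_m$ in \eqref{low}.
Like CIY, we do not obtain efficiency over the whole simplex or for non-nested
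models.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\bigskip
\centerline{\bf\large APPENDIX}
\medskip

We begin with the variance bound. Since the errors are independent of the
regressors, it also holds conditionally on the regressors when $Q$ is a function
of them.

\begin{lem}\label{var}
Under Assumptions \ref{a1} and \ref{a2}, every nonrandom $n\times n$ matrix $Q$
satisfies
\[
\E(\eps'Q\eps-\tr Q)^2\le4\kappa\|Q\|_F^2,\qquad
\kappa=\sup_t\E\alpha_t^4/\sigma_\alpha^4 .
\]
\end{lem}

\begin{proof}
We may assume that $Q$ is symmetric. Put $\xi_t=\alpha_t/\sigma_\alpha$. Then
$\eps=\sum_{t\le n}c_t\xi_t$ for nonrandom vectors $c_t$ with
$\sum_t\|c_t\|<\infty$ and $\sum_tc_tc_t'=\E(\eps\eps')=I$. The numbers
$p_{st}=c_s'Qc_t$ therefore satisfy $\sum_tp_{tt}=\tr Q$ and
$\sum_{s,t}p_{st}^2=\|Q\|_F^2$. Moreover,
\[
\eps'Q\eps-\tr Q=\sum_tp_{tt}(\xi_t^2-1)+2\sum_{s<t}p_{st}\xi_s\xi_t ,
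\]
where both series converge absolutely in $L^2$. Conditioning on the past of the
latest index, (M1) and (M2) show that the variables $\xi_t^2-1$ are orthogonal
and that the variables $\xi_s\xi_t$, $s<t$, are orthonormal. So the second moment
is at most $2\kappa\sum_tp_{tt}^2+8\sum_{s<t}p_{st}^2\le4\kappa\|Q\|_F^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{max}]
Write $K=k_n^*$, so that $D_m\ge K\vee k_m\ge K\vee m$. Lemma~\ref{var} with
$Q=gg'$ and $g=(I-P_m)f$ gives $\E_xA_m^4\le C\|g\|^4\le CD_m^2$. Hence
\[
\Big(\E_x\max_m\frac{A_m^2}{D_m^2}\Big)^2\le\sum_m\frac{\E_xA_m^4}{D_m^4}
\le\sum_{m\ge1}\frac{C}{(K\vee m)^2}\le\frac CK .
\]
For $0\le k\le k_M$, let $\Pi_k$ project onto the span of the first $k$ columns
of $\Sigma_n^{-1/2}X_M$, and put $s(k)=\|\Pi_k\eps\|^2-k$. Then $s(0)=0$ and
$B_m=s(k_m)$. For $l\le k$, the matrix $\Pi_k-\Pi_l$ is a projection of rank
$k-l$, so Lemma~\ref{var} gives $\E_x\{s(k)-s(l)\}^2\le C(k-l)$. Compare each $k$
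with the largest perfect square $\underline k\le k$, for which
$k-\underline k\le2k^{1/2}$:
\[
\max_m\frac{B_m^2}{D_m^2}\le
2\sum_{1\le j^2\le k_M}\frac{s(j^2)^2}{(K\vee j^2)^2}
+2\sum_{k=1}^{k_M}\frac{\{s(k)-s(\underline k)\}^2}{(K\vee k)^2}.
\]
The conditional expectation of the right side is at most
\[
C\sum_{j\ge1}(K\vee j^2)^{-1}+C\sum_{k\ge1}(K\vee k)^{-3/2}\le CK^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $y=f+\eps$, $\Delta=\Sigma_n^{1/2}\hat\Sigma_n^{-1}\Sigma_n^{1/2}-I$ and
\[
\zeta=\eta+\|\Delta\|+\|\Delta\|\,\frac{\|y\|+\|\eps\|}{(k_n^*)^{1/2}} .
\]
By \eqref{eig} and \eqref{rate}, $\|\Delta\|=O_p(b_nn^{-1/2})$. Also
$\E\|\eps\|^2=n$, and $\E\|f\|^2\le Cn$ because
$\E\mu_t^2\le C(\sum_j|\theta_j|)^2$. Lemma~\ref{max} and \eqref{info} thus give
$\zeta\to_p0$. We work on the event $\omega:=70\zeta/\delta<1$, whose probability
tends to one. On it $\|\Delta\|<1/2$, so all FGLS fits exist. The rest of the
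proof is deterministic.

\smallskip
\noindent{\it Step 1: a single model.} Let
\[
u_m=\Sigma_n^{-1/2}(\tilde\mu_m-\mu)=P_m\eps-(I-P_m)f,\qquad
h_m=\Sigma_n^{-1/2}(\hat\mu_m-\tilde\mu_m).
\]
The vector $h_m$ lies in the range of $P_m$. The FGLS normal equations
$X_m'\hat\Sigma_n^{-1}(Y-\hat\mu_m)=0$ therefore give
$h_m'(I+\Delta)\{(I-P_m)y-h_m\}=0$. Since $h_m'(I-P_m)y=0$, it follows that
\[
\|h_m\|^2=h_m'\Delta\{(I-P_m)y-h_m\}\le\|\Delta\|\,\|h_m\|\,(\|y\|+\|h_m\|),
\]
and so $\|h_m\|\le2\|\Delta\|\,\|y\|$. By Pythagoras' theorem,
$\|P_m\eps\|^2\le\|u_m\|^2=D_m+B_m$. Thus
\begin{equation}\label{one}
\|h_m\|\le2\zeta D_m^{1/2},\qquad \|P_m\eps\|\le\|u_m\|\le2D_m^{1/2}.
\end{equation}

\noindent{\it Step 2: a lower bound for the loss.} Fix $w\in\mathcal G_n(\delta)$
and put
\[
\bar D=\sum_mw_mD_m,\qquad u=\sum_mw_mu_m,\qquad h=\sum_mw_mh_m,\qquad v=u+h .
\]
Then $\bar D\ge k_n^*$, $L_n^*(w)=\|u\|^2$ and $L_n^F(w)=\|v\|^2$. For $m\le l$,
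nesting gives $P_mP_l=P_m$, and hence
\begin{equation}\label{gram}
u_m'u_l=\|(I-P_l)f\|^2+k_m+B_m-A_m+A_l .
\end{equation}
So $u_m'u_l\ge D_mI_{\{m=l\}}-\zeta(D_m+D_l)$ for all $m$ and $l$. Multiply by
$w_mw_l$, sum, and use $w_m^2\ge\delta w_m$:
\begin{equation}\label{low}
L_n^*(w)\ge\sum_mw_m^2D_m-2\zeta\bar D\ge(\delta-2\zeta)\bar D\ge\delta\bar D/2 .
\end{equation}

\noindent{\it Step 3: the criterion and the two losses.} By \eqref{one} and
$\sum_mw_mD_m^{1/2}\le\bar D^{1/2}$, we have $\|u\|\le2\bar D^{1/2}$,
$\|h\|\le2\zeta\bar D^{1/2}$ and $\|v\|\le3\bar D^{1/2}$. Hence
\begin{equation}\label{loss}
|L_n^F(w)-L_n^*(w)|=|h'(u+v)|\le10\zeta\bar D .
\end{equation}
Next, $\hat C_n^*(w)=(\eps-v)'(I+\Delta)(\eps-v)+2\sum_mw_mk_m$ and
$\eps'u_m=k_m+B_m-A_m$. With $c_n=\eps'(I+\Delta)\eps$, which does not depend on
$w$, expanding the quadratic form gives
\[
\hat C_n^*(w)-c_n-L_n^F(w)=v'\Delta v-\eps'\Delta v-v'\Delta\eps
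+2\sum_mw_m(A_m-B_m-\eps'h_m).
\]
The first term is at most $9\zeta\bar D$ in absolute value. The next two are at
most $3\zeta\bar D$ each, because $\|\Delta\|\,\|\eps\|\le\zeta\bar D^{1/2}$. The
last is at most $10\zeta\bar D$, because $|A_m-B_m|\le\zeta D_m$ and
$|\eps'h_m|=|(P_m\eps)'h_m|\le4\zeta D_m$. Adding \eqref{loss}, we find that both
$L_n^F(w)$ and $\hat C_n^*(w)-c_n$ are within $35\zeta\bar D$ of $L_n^*(w)$. By
\eqref{low}, for every $w\in\mathcal G_n(\delta)$,
\begin{equation}\label{unif}
|L_n^F(w)-L_n^*(w)|\le\omega L_n^*(w),\qquad
|\hat C_n^*(w)-c_n-L_n^*(w)|\le\omega L_n^*(w).
\end{equation}

Finally, for every $w\in\mathcal H$, \eqref{unif} and the definition of $\hat w$
give
\[
(1-\omega)L_n^*(\hat w)\le\hat C_n^*(\hat w)-c_n\le\hat C_n^*(w)-c_n
\le(1+\omega)L_n^*(w).
\]
So the ratio in \eqref{eff} lies between $1-\omega$ and
$(1+\omega)^2/(1-\omega)$. Since $\omega\to_p0$, the theorem follows.
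\end{proof}

\begin{proof}[Proof of Theorem \ref{chol}]
We use two elementary bounds on the spectral norm. It is at most the Frobenius
norm. For a block of a Toeplitz matrix, it is at most the $\ell^1$ norm
$\|\cdot\|_1$ of the generating sequence.

\smallskip
\noindent{\it Step 1: the banding error.} Let
$\sigma_\infty^2=\Var(\sum_ja_je_{t-j})$ and $t_k=\sum_{j>k}a_j^2$. If $c_0=1$,
Assumption~\ref{a3} gives
$\Var(\sum_jc_je_{t-j})=\sigma_\infty^2+\Var(\sum_j(c_j-a_j)e_{t-j})$. Take
$c=a(k)$, and then $c=(a_0,\dots,a_k,0,\dots)$. By \eqref{eig},
\[
\lambda\|a(k)-a\|^2\le\sigma_k^2-\sigma_\infty^2\le t_k/\lambda .
\]
Each of $\sum_{k\ge q}t_k$, $qt_q$ and $(\sum_{j>q}|a_j|)^2$ is at most
$\rho_q^2$. Hence, for every $q\ge0$,
\[
\|a(q)-a\|_1\le q^{1/2}\|a(q)-a\|+\sum_{j>q}|a_j|\le C\rho_q\le C\rho_0 .
\]
In particular, $\sup_k\|a(k)\|_1<\infty$. The first $q$ rows of $T_n-T_n(q)$
vanish. For $k\ge q$, row $k+1$ holds the first $k+1$ terms of
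$\{a(k)-a\}+\{a-a(q)\}$ in reverse order. The two norm bounds give
\begin{equation}\label{bias}
\|T_n-T_n(q)\|\le\Big(\sum_{k\ge q}\|a(k)-a\|^2\Big)^{1/2}+\|a-a(q)\|_1\le C\rho_q .
\end{equation}
Also $\|\Lambda_n-\Lambda_n(q)\|\le\sigma_q^2-\sigma_\infty^2\le C\rho_q$.

\smallskip
\noindent{\it Step 2: the sample covariances.} Let $\Gamma=\Sigma_{q+1}$, and let
$\hat\Gamma$ have entries $(n-q)^{-1}\sum_{t=q+1}^n\hat e_{t-i}\hat e_{t-j}$,
$0\le i,j\le q$. Each entry of $(n-q)(\hat\Gamma-\Gamma)$, and also
$n(\hat\sigma_0^2-\sigma_0^2)$, has the form $\hat e'J\hat e-\E(e'Je)$ for a
nonrandom $J$ with $\|J\|\le1$. With $z=(I-H)\mu$ and $G=(I-H)J(I-H)$,
\[
\hat e'J\hat e-\E(e'Je)=\{e'Ge-\tr(G\Sigma_n)\}+\tr\{(G-J)\Sigma_n\}
+z'(J+J')(I-H)e+z'Jz .
\]
The conditional second moments of the four terms are at most $Cn$, $Cd^2$,
$C\|z\|^2$ and $\|z\|^4$. The first bound is Lemma~\ref{var}, and the second holds
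because $G-J$ has rank at most $2d$ and norm at most 2. By \eqref{dq},
$\E\|z\|^2\le Cn(\sum_{j>d}|\theta_j|)^2=O(n^{1/2})$. So
$\hat\sigma_0^2-\sigma_0^2$ and every entry of $\hat\Gamma-\Gamma$ have
conditional second moment at most $V_n=C(n+d^2+\|z\|^4)/n^2=O_p(1/n)$. For
$k\le q$, regard $a(k)$ as a vector of length $q+1$. As $\|a(k)\|_1\le C$,
Minkowski's inequality gives
\begin{equation}\label{gam}
\E_x\|\hat\Gamma-\Gamma\|_F^2\le Cq^2V_n,\qquad
\E_x\|(\hat\Gamma-\Gamma)a(k)\|^2\le CqV_n .
\end{equation}

\noindent{\it Step 3: the Cholesky factors.} With probability tending to one,
$\|\hat\Gamma-\Gamma\|\le\lambda/2$. For $1\le k\le q$ and $g=\hat a(k)-a(k)$, the
normal equations give $g'\hat\Gamma\hat a(k)=0=g'\Gamma a(k)$. Thus
$g'\hat\Gamma g=-g'(\hat\Gamma-\Gamma)a(k)$, and so
$\|g\|\le(2/\lambda)\|(\hat\Gamma-\Gamma)a(k)\|$. Apply the Frobenius bound to the
first $q$ rows and the Toeplitz bound to the others. By \eqref{gam},
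\[
\|\hat T-T_n(q)\|\le\Big(\sum_{k<q}\|\hat a(k)-a(k)\|^2\Big)^{1/2}
+q^{1/2}\|\hat a(q)-a(q)\|=O_p(qn^{-1/2}).
\]
For $1\le k\le q$, the numbers $\hat\sigma_k^2$ and $\sigma_k^2$ are the minima of
$c'\hat\Gamma c$ and $c'\Gamma c$ over the same set. Hence
$|\hat\sigma_k^2/\sigma_k^2-1|\le\|\hat\Gamma-\Gamma\|/\lambda$, and therefore
$\|\hat\Lambda-\Lambda_n(q)\|=O_p(qn^{-1/2})$.

Finally, $\lambda\le\sigma_k^2\le\sigma_0^2$ and
$\|T_n\|^2\le\sigma_0^2\|\Sigma_n^{-1}\|$. With the bounds above, this shows that
$T_n$, $\hat T$, $\Lambda_n^{-1}$ and $\hat\Lambda^{-1}$ all have norm $O_p(1)$.
Replacing the three factors of $\hat T'\hat\Lambda^{-1}\hat T$ one at a time by
those of $T_n'\Lambda_n^{-1}T_n$ proves the theorem.
\end{proof}

\bigskip
\centerline{\bf\large REFERENCES}

\begin{itemize}
\item[] T.-C. F. Cheng, C.-K. Ing and S.-H. Yu (2015). Toward optimal model
averaging in regression models with time series errors. \textit{J. Economet.}
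\textbf{189} 321--334. Numbering follows arXiv:1503.06401.

\item[] K. L. Chung (2001). \textit{A Course in Probability Theory}, 3rd ed.
Academic Press.

\item[] D. F. Findley and C. Z. Wei (1993). Moment bounds for deriving time series
CLT's and model selection procedures. \textit{Statist. Sinica} \textbf{3}
453--480.

\item[] B. E. Hansen (2007). Least squares model averaging. \textit{Econometrica}
\textbf{75} 1175--1189.

\item[] C.-K. Ing, H.-T. Chiou and M. Guo (2016). Estimation of inverse
autocovariance matrices for long memory processes. \textit{Bernoulli} \textbf{22}
1301--1330.

\item[] K.-C. Li (1987). Asymptotic optimality for $C_p$, $C_L$, cross-validation
and generalized cross-validation: discrete index set. \textit{Ann. Statist.}
\textbf{15} 958--975.

\item[] Q. Liu, R. Okui and A. Yoshimura (2016). Generalized least squares model
averaging. \textit{Economet. Rev.} \textbf{35} 1692--1752.

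\item[] J. Peng (2025). Mallows-type model averaging: non-asymptotic analysis and
all-subset combination. arXiv:2505.02637.

\item[] J. Peng (2026). Optimal rates for aggregation of affine estimators.
arXiv:2609.07166.

\item[] J. Peng, Y. Li and Y. Yang (2025). On optimality of Mallows model
averaging. \textit{J. Amer. Statist. Assoc.} \textbf{120} 1152--1163.

\item[] R. Shibata (1981). An optimal selection of regression variables.
\textit{Biometrika} \textbf{68} 45--54.

\item[] A. T. K. Wan, X. Zhang and G. Zou (2010). Least squares model averaging by
Mallows criterion. \textit{J. Economet.} \textbf{156} 277--283.

\item[] P. Whittle (1960). Bounds for the moments of linear and quadratic forms in
independent variables. \textit{Theory Probab. Appl.} \textbf{5} 302--305.

\item[] W. B. Wu and M. Pourahmadi (2003). Nonparametric estimation of large
covariance matrices of longitudinal data. \textit{Biometrika} \textbf{90}
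831--844.

\item[] X. Zhang (2021). A new study on asymptotic optimality of least squares
model averaging. \textit{Economet. Theory} \textbf{37} 388--407.
\end{itemize}

\end{document}
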